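\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{definition}{Definition}
\newtheorem{obs}{Observation}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newproof{proof}{Proof}

\newcommand{\alg}[1]{\mbox{\sf #1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Breaking the $4^k$ Barrier for Long Directed Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The {\sc Long Directed Cycle (LDC)} problem is to decide whether a directed graph has a simple cycle with $k$ or more vertices. The fastest known algorithms take randomized time $O^*(4^k)$ and deterministic time $O^*(4^{k+o(k)})$. We solve {\sc LDC} in deterministic time $O^*(3.69^k)$. The main step is a structural result: a shortest solution, however long it is, can be explored in an order in which few of its vertices need protection at any one time.
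\end{abstract}

\end{frontmatter}

\section{Introduction}

An instance of {\sc Long Directed Cycle (LDC)} consists of a directed graph $G=(V,E)$ and a parameter $k$, and the task is to decide whether some simple cycle of $G$ has $k$ or more vertices. Unlike in {\sc $k$-Path}, where a solution has exactly $k$ vertices, even the shortest solution may be arbitrarily large in terms of $k$. Zehavi~\cite{zehavi} solved {\sc LDC} in time $O^*(\max\{t(G,2k),4^k\})$ with randomization, and in time $O^*(\max\{t(G,2k),4^{k+o(k)}\})$ without it, where $t(G,k)$ is the time needed for {\sc $k$-Path}.\footnote{We write $O^*$ to suppress factors polynomial in the size of the input.} With the known algorithms for {\sc $k$-Path}, both terms have base $4$. The first pays for cycles with at most $2k$ vertices. The second pays for separating $k$ vertices of a longer cycle from the next $k$, and it would remain even if {\sc $k$-Path} could be solved faster.

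We prove that {\sc LDC} can be solved in {\em deterministic} time $O^*(3.69^k)$. We cut a shortest solution $C$ into blocks and rebuild the blocks one after another. A rebuilt block can enter the unprocessed part of $C$ only through a short path that starts in the processed part, so it suffices to keep the endpoints of such paths free. We show that some order of the blocks makes this cheap. If there were none, the short paths would be so plentiful that a few of them could be combined with pieces of $C$ into a shorter solution. The algorithm uses exponential space, and the degree of its polynomial factor is a large constant that we do not try to optimize.

Gabow and Nie~\cite{gabow} showed that {\sc LDC} is fixed-parameter tractable. Representative families led to deterministic time $O^*(6.75^{k+o(k)})$ \cite{flps,shachnai}. Zehavi's reduction, combined with Williams' algorithm for {\sc $k$-Path}~\cite{williams}, gives randomized time $O^*(4^k)$ and polynomial space. The deterministic bound was lowered to $O^*(4.884^k)$ by Fomin {\em et al.}~\cite{stpath}, and further by Tsur~\cite{tsur}. It becomes $O^*(4^{k+o(k)})$ when the reduction is combined with Nederlof's recent algorithm for {\sc $k$-Path}~\cite{nederlof}. To our knowledge, no smaller base was known, even with randomization. For undirected graphs, a subexponential algorithm has recently been announced~\cite{afterETH}. A deterministic subexponential algorithm for directed {\sc $k$-Path}, and hence one for {\sc LDC}, would imply $\mathrm{FPT}=\mathrm{W}[1]$ \cite{afterETH,koana}.

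We build on two earlier ideas. Replacing part of a shortest solution and appealing to its minimality is the approach of \cite{flps,zehavi}. Maintaining a product of separating families, one factor at a time, is due to Nederlof~\cite{nederlof}. Section~\ref{sec:copies} gives a variant of his method that stores explicit witnesses and allows the protected set to grow.

Throughout, $n=|V|$, $\eps=10^{-4}$ and $\ell=\lfloor\eps k\rfloor$. In Sections~\ref{sec:schedule} and~\ref{sec:copies} we assume that $10^4\leq k\leq n$, so that $1/k\leq\eps$ and $\ell\geq\eps k/2$.

\section{Scheduling the Blocks of a Shortest Solution}\label{sec:schedule}

Suppose that $(G,k)$ is a yes-instance. Let $C$ be a shortest simple cycle on at least $k$ vertices, and let $N=|V(C)|$. Thus,
\begin{equation}\label{eq:gap}
\mbox{no simple cycle of $G$ has at least $k$ and fewer than $N$ vertices.}
\end{equation}
An {\em ear} is a simple path with at least one and at most $\ell$ edges, whose endpoints lie on $C$ and whose internal vertices do not. Its first vertex is its {\em tail}, and its last vertex is its {\em head}. In particular, every edge of $C$ is an ear. A {\em block} is a subpath of $C$ on at most $\ell$ vertices.

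\begin{definition}\label{def:schedule}
A {\em schedule} is a sequence $P_1,\ldots,P_m$ of pairwise disjoint blocks, with $m\leq 10^5$, that can be concatenated in some order into a subpath of $C$ on at least $k$ vertices. Let $A_j=V(P_1)\cup\ldots\cup V(P_j)$, and let $Q_j$ be the set of vertices of $V(C)\setminus A_j$ that are heads of ears with tails in $A_j$. The schedule is {\em narrow} if for every $j$, the numbers $a=|A_j|$ and $q=|Q_j|$ satisfy
\[\min\{\,a+q,\ \ 0.585(a+q)+q\,\}\leq 1.881k.\]
\end{definition}

Up to a small error, the minimum above bounds $\log_2\binom{a+q}{q}$, which will be the exponent of the cost of keeping $A_j$ apart from $Q_j$. Note that $A_j\cup Q_j\subseteq A_m\cup Q_m$ for all $j$. The goal of this section is the following lemma.

\begin{lemma}\label{lemma:narrow}
The cycle $C$ has a narrow schedule.
\end{lemma}

\begin{proof}
Assume that it has none, and let $\nu=N/k$. Any way of cutting all of $C$ into blocks gives $a+q\leq N$, so $\nu>1.881$. Whenever we cut a subpath into blocks, all blocks but the last have exactly $\ell$ vertices. We only do so for subpaths on at most $3k$ vertices, and hence the bound on $m$ always holds.

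We measure distances along $C=v_0\rightarrow v_1\rightarrow\ldots\rightarrow v_{N-1}\rightarrow v_0$ in units of $k$. A {\em position} is a number $i/k$ with $i\in\mathbb{Z}$, and it stands for the vertex $v_{i\bmod N}$. Consider an ear with $e$ edges, and choose positions $x$ for its tail and $y$ for its head such that $0<x-y<\nu$. The ear and the subpath of $C$ from $y$ to $x$ form a simple cycle on $k(x-y)+e$ vertices. By (\ref{eq:gap}), there are two possibilities.
\begin{itemize}
\item $x-y<1$. We then call the real interval $[y,x]$ a {\em span}. A shift of a span by a multiple of $\nu$ is again a span.
\item $x-y\geq\nu-\eps$. We then call the ear {\em forward}. Its head lies at most $\eps$ ahead of its tail.
\end{itemize}

For a real number $z$, let $H(z)$ be the set of positions $y<z$ for which there is a span $[y,x]$ with $x\geq z$. Note that $H(z)\subseteq(z-1,z)$. Our first observation says that long spans are found everywhere.

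\begin{obs}\label{obs:long}
For every real $z$, we have $|H(z)|>0.88k+1$. Consequently, for every real $u$ there is a span $I$ with $[u,u+0.88]\subseteq I\subseteq(u-0.12,u+1)$.
\end{obs}

\begin{proof}
Cut the $k$ vertices with positions in $[z,z+1)$ into blocks, to obtain a schedule. A vertex of $Q_m$ either has a position in $H(z)$ or is the head of a forward ear, and at most $\ell$ vertices are of the second kind. If $|H(z)|\leq 0.88k+1$, then $|A_j|+|Q_j|\leq 1.88k+1+\ell\leq 1.881k$ for all $j$, and the schedule is narrow. This proves the first statement.

For the second, take $z=u+0.88$. The interval $(u,z)$ contains fewer than $0.88k+1$ positions, so some $y\in H(z)$ satisfies $y\leq u$. The corresponding span contains $[u,z]$ and has length less than $1$.\qed
\end{proof}

Next, we describe how ears combine into a cycle that travels backwards around $C$. A {\em ring} of size $b\geq4$ is a sequence of spans $I_i=[y_i,x_i]$, $i\in\mathbb{Z}$, with $I_{i+b}=I_i+\nu$, that satisfies the following conditions.
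\begin{itemize}
\item[(R1)] $y_{i+1}\leq x_i$ for all $i$.
\item[(R2)] $x_{i+1}-y_i\geq 1$ for all $i$.
\item[(R3)] The {\em gaps} $\gamma_i=y_{i+2}-x_i$ are positive, and all but at most one of $\gamma_0,\ldots,\gamma_{b-1}$ exceed $2\eps$.
\end{itemize}
The {\em weight} of the ring is $W=\sum_{i=0}^{b-1}(x_i-y_i)$.

\begin{obs}\label{obs:ring}
Every ring has weight less than $\nu+1$.
\end{obs}

\begin{proof}
By (R1) and (R3), we have $y_{i+1}\leq x_i<y_{i+2}\leq x_{i+1}$ for all $i$. Hence the {\em runs} $[y_{i+1},x_i]$ and the intervals $(x_i,y_{i+2})$ alternate and partition the real line. The runs with $0\leq i<b$ are therefore pairwise disjoint subpaths of $C$, and their total length is
\[W-\nu=\nu-\sum_{i=0}^{b-1}\gamma_i.\]

Fix an ear $E_i$ for each span $I_i$, with $E_{i+b}=E_i$. Suppose that $E_i$ and $E_j$, where $i<j<i+b$, share an internal vertex. The gaps $\gamma_j,\ldots,\gamma_{i+b-2}$ lie between $x_j$ and $y_{i+b}$, and the gaps $\gamma_i,\ldots,\gamma_{j-2}$ lie between $x_i$ and $y_j$. These are $b-2\geq2$ gaps with distinct indices modulo $b$, so one of them exceeds $2\eps$. Replacing $(i,j)$ by $(j,i+b)$ if necessary, we may assume that $y_{i+b}-x_j>2\eps$. Together with (R2), this gives $1\leq x_j-y_i<\nu-2\eps$. The union of the two ears contains a path from $x_j$ to $y_i$ with at most $2\ell$ edges and no internal vertex on $C$. This path and the subpath of $C$ from $y_i$ to $x_j$ form a cycle that contradicts (\ref{eq:gap}).

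Thus, the $b$ ears are internally disjoint. Follow $E_i$ from $x_i$ to $y_i$, then the run from $y_i$ to $x_{i-1}$, then $E_{i-1}$, and so on. This is a simple cycle with at least $k(W-\nu)$ vertices. It has at most $N-k\sum_{i=0}^{b-1}\gamma_i+b\ell$ vertices, which is less than $N$ because the gaps sum to more than $2\eps(b-1)\geq b\eps$. By (\ref{eq:gap}), $W-\nu<1$.\qed
\end{proof}

We will reach a contradiction by constructing a ring of weight at least $\nu+1$. When $\nu$ is at most about $2$, Observation~\ref{obs:long} does not suffice, since its spans may be too long for two of them to fit side by side on $C$. A second kind of schedule supplies spans that do fit.

\begin{obs}\label{obs:fit}
Suppose that $\nu\leq2+5\eps$. For every position $y$, there is a span $[y',x']$ of length at least $0.65$ such that
\[y+1+2\eps<y'\leq y+\nu-0.87\quad\mbox{and}\quad y+\nu-0.3\leq x'<y+\nu-2\eps.\]
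\end{obs}

\begin{proof}
Let $z=y+1+2\eps$, and cut all of $C$ into blocks, starting from the first position greater than $z$. Let $S_j$ be the vertex set of the first $j$ blocks. Let $T_j$ be the vertex set of those blocks outside $S_j$ that contain the tail of an ear whose head is in $S_j$. Let $\rho\geq1$ be the least index with $|S_\rho|\geq N-1.88k$. We claim that
\begin{equation}\label{eq:tails}
|T_j|>1.88k-0.585(N-|S_j|)\quad\mbox{for some } j\in\{1,\ldots,\rho\}.
\end{equation}

Suppose otherwise. The sets $U_j=S_j\cup T_j$ satisfy $\emptyset=U_0\subseteq U_1\subseteq\ldots\subseteq U_\rho$. Schedule first the blocks outside $U_\rho$, then those in $U_\rho\setminus U_{\rho-1}$, and so on, ending with those in $U_1$. Consider any prefix of this schedule, with $a$ and $q$ as in Definition~\ref{def:schedule}, and let $U$ be the set of vertices of $C$ outside the prefix. Let $j\leq\rho$ be the largest index with $U_j\subseteq U$. No ear leads from the prefix to $S_j$, and so $q\leq|U|-|S_j|$ and $a+q\leq N-|S_j|$. If $j=\rho$, then $a+q\leq1.88k$. If $j<\rho$, then $U\subseteq U_{j+1}$, so $q\leq|T_{j+1}|+\ell$, and
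\[0.585(a+q)+q\leq0.585(N-|S_{j+1}|)+|T_{j+1}|+2\ell\leq1.881k.\]
The schedule is therefore narrow. This contradiction proves (\ref{eq:tails}).

Fix $j$ as in (\ref{eq:tails}), and put $s=|S_j|/k$ and $\theta=0.585(\nu-s)-0.88$. Then $S_j$ consists of the vertices with positions in $(z,z+s]$, and $|T_j|>(1-\theta)k$. From $0<s\leq\nu-1.88+\eps$ and $\nu\leq2+5\eps$, we get
\[0<\theta<0.291\qquad\mbox{and}\qquad\theta+s\leq\nu-1.66.\]
Let $w=y+\nu-3\eps$ and $J=[w-\theta-12\eps,\,w]$. We have $w\leq z+1$ and
\begin{equation}\label{eq:length}
(w-\theta-12\eps)-(z+s)=\nu-1-17\eps-(\theta+s)>0.65.
\end{equation}
In particular, $J\subseteq(z+s,z+s+1)$.

Suppose that no span $[y',x']$ has $y'\in(z,z+s]$ and $x'\in J$. Consider an ear with head in $S_j$ and tail outside $S_j$. Its tail has a position in $(z+s,z+s+1)\setminus J$ or, if the ear is forward, in $[z-\eps,z]$. These sets form three intervals of total length $1-\theta-11\eps$. The blocks that meet an interval of length $L$ contain at most $(L+2\eps)k+1\leq(L+3\eps)k$ vertices. Hence $|T_j|\leq(1-\theta-2\eps)k$, a contradiction.

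So, such a span exists, and by (\ref{eq:length}) its length is at least $0.65$. The remaining bounds follow from $z<y'\leq z+s\leq y+\nu-0.88+3\eps$ and from $y+\nu-0.291-15\eps\leq x'\leq w$.\qed
\end{proof}

We now construct the ring, distinguishing four ranges of $\nu$. In each case we specify $I_0,\ldots,I_{b-1}$ and extend the sequence periodically. We are free to renumber $C$ cyclically.

\medskip\noindent{\bf Case 1: $\nu\leq2+5\eps$.}
Let $b=4$. Let $I_0$ be a span of length at least $0.88$, and renumber so that $y_0=0$. Let $I_1$ be a span containing $[0.56,1.44]$. Let $I_2$ and $I_3$ be given by Observation~\ref{obs:fit} for $y=y_0$ and $y=y_1$, respectively. Since $0.44<y_1\leq0.56$, we have
\[
\begin{array}{llll}
y_1\leq0.56,\quad & y_2\leq\nu-0.87,\quad & y_3\leq\nu-0.31,\quad & y_4=\nu,\\
x_0\geq0.88, & x_1\geq1.44, & x_2\geq\nu-0.3, & x_3\geq\nu+0.14.
\end{array}
\]
Comparing each column gives (R1). The four differences $x_{i+1}-y_i$ are at least $1.44$, $\nu-0.86$, $1.01$ and $1.19$, which gives (R2). All gaps exceed $2\eps$, by Observation~\ref{obs:fit} and because spans are shorter than $1$. The weight is at least $2(0.88+0.65)=3.06>\nu+1$.

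\medskip\noindent{\bf Case 2: $2+5\eps<\nu<2.25$.}
Let $b=4$ and $d=\lfloor N/2\rfloor/k$, so that $1+2\eps<d\leq\nu-d<1.13$. For a position $y$, let $f(y)$ be the largest length of a span with left end $y$, or $0$ if there is none. Exactly $kf(y)$ positions $z$ satisfy $y\in H(z)$. By Observation~\ref{obs:long}, the average of $f$ over one period thus exceeds $0.88$. After renumbering, we have $f(0)+f(d)>1.76$. Let $I_0=[0,f(0)]$ and $I_2=[d,d+f(d)]$. Both are longer than $0.76$.

For every $z$, fewer than $0.12k-1$ of the $k$ positions in $[z-1,z)$ lie outside $H(z)$. The interval $[0.3,0.54)$ contains at least $0.24k-1$ positions. One of them, $y_1$, therefore satisfies both $y_1\in H(1.3)$ and $y_1+d\in H(1.3+d)$. This gives spans $I_1=[y_1,x_1]$ and $I_3=[y_1+d,x_3]$, both longer than $0.76$, with
\[
\begin{array}{llll}
y_1<0.54,\quad & y_2=d,\quad & y_3<d+0.54,\quad & y_4=\nu,\\
x_0>0.76, & x_1\geq1.3,\quad & x_2>d+0.76, & x_3\geq d+1.3.
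\end{array}
\]
Again, the columns give (R1). The four differences in (R2) are at least $1.3$, $d+0.22$, $1.3$ and $\nu-d+0.22$. Since $y_{i+2}-y_i\geq d$, all gaps exceed $d-1>2\eps$. The weight exceeds $1.76+2\cdot0.76=3.28>\nu+1$.

\medskip\noindent{\bf Case 3: $2.25\leq\nu\leq2.5$ or $\nu\geq2.805$.}
Let $b=\lfloor\nu/0.561\rfloor$ and $D=\nu/b$. Then $b=4$ in the first range, $b\geq5$ in the second, and $0.561\leq D<0.71$. By Observation~\ref{obs:long}, we can choose spans with
\[[iD,\,iD+0.88]\subseteq I_i\subseteq(iD-0.12,\,iD+1).\]
Condition (R1) holds since $D<0.88$, and (R2) holds since $D+0.88>1$. All gaps exceed $2D-1.12\geq0.002>2\eps$. The weight is at least $0.88b$. For $b=4$, this is $3.52>\nu+1$. For $b\geq5$, we have $0.88b>0.561(b+1)+1>\nu+1$.

\medskip\noindent{\bf Case 4: $2.5<\nu<2.805$.}
We choose five spans $J_j=[\alpha_j,\beta_j]$, $0\leq j\leq4$, each of length at least $0.88$. The span $J_0$ is arbitrary, and $J_{j+1}$ contains $[\beta_j+0.121,\,\beta_j+1.001]$. Thus,
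\begin{equation}\label{eq:step}
0.001<\alpha_{j+1}-\beta_j\leq0.121\qquad\mbox{and}\qquad1<\beta_{j+1}-\beta_j<1.121.
\end{equation}
Whenever the indices are defined, it follows that
\[
\begin{array}{ll}
\alpha_{j+3}-\beta_j\leq2.363<\nu,\qquad & \beta_{j+3}-\alpha_j\geq3.88>\nu+1,\\
\beta_{j+2}-\alpha_j\geq2.88>\nu, & \alpha_{j+2}-\beta_j\leq1.242<\nu-1.
\end{array}
\]
The first line gives (R1) and (R2) when $J_j$ is followed by $J_{j+3}-\nu$. The second line gives them when $J_{j+2}-\nu$ is followed by $J_j$. Put
\[I_0=J_0,\qquad I_1=J_3-\nu,\qquad I_2=J_1,\qquad I_3=J_4-\nu.\]

If $\beta_4<\alpha_0+2\nu$, let $b=5$ and $I_4=J_2$. Up to a shift by $\nu$, every consecutive pair has one of the two forms above. One gap is $\alpha_0+2\nu-\beta_4>0$. The others are the four numbers $\alpha_{j+1}-\beta_j$, which exceed $2\eps$. The weight is at least $4.4>\nu+1$.

If $\beta_4\geq\alpha_0+2\nu$, let $b=4$. The only pair of a new form is $I_3=J_4-\nu$, $I_4=J_0+\nu$. It satisfies (R1) by assumption, and (R2) since $\alpha_4-\beta_0\leq3.484<2\nu-1$. The gaps are $\alpha_1-\beta_0$, $\alpha_4-\beta_3$, $\nu-(\beta_1-\alpha_0)$ and $\nu-(\beta_4-\alpha_3)$. The last two are at least $\nu-2.121$, so all four exceed $2\eps$. By (\ref{eq:step}), the weight is
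\[(\beta_4-\alpha_0)-(\beta_2-\alpha_2)-\sum_{j=0}^{3}(\alpha_{j+1}-\beta_j)\ >\ 2\nu-1.484\ >\ \nu+1.\]

\medskip
In every case we have contradicted Observation~\ref{obs:ring}, which proves the lemma.\qed
\end{proof}

\section{Computing Copies of the Blocks}\label{sec:copies}

We now show how to rebuild the blocks of a narrow schedule, given only their endpoints and sizes. Our one external tool is the following construction of Fomin {\em et al.}

\begin{definition}
A family ${\cal F}$ of subsets of $V$ is {\em $(p,q)$-separating} if for all disjoint sets $X,Y\subseteq V$ with $|X|=p$ and $|Y|=q$, some $F\in{\cal F}$ satisfies $X\subseteq F$ and $F\cap Y=\emptyset$.
\end{definition}

\begin{lemma}[\cite{flps}; see also \cite{bshouty}]\label{lemma:sep}
Given $V$, $p$ and $q$, a $(p,q)$-separating family ${\cal F}(p,q)$ of size $O^*(\binom{p+q}{p}2^{o(p+q)})$ can be constructed deterministically in time $O^*(\binom{p+q}{p}2^{o(p+q)})$.
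\end{lemma}

A {\em template} is a list of triples $(s_j,t_j,n_j)\in V\times V\times\{1,\ldots,\ell\}$, for $1\leq j\leq m\leq10^5$. A {\em copy} of its first $j$ blocks is a list of pairwise disjoint simple paths $P'_1,\ldots,P'_j$ of $G$, where $P'_i$ leads from $s_i$ to $t_i$ and has $n_i$ vertices. The template {\em of a schedule} records the first vertex, the last vertex and the size of each block. The role of the sets $Q_j$ is explained by the next observation.

\begin{obs}\label{obs:safe}
For the template of a schedule, every copy of the first $j$ blocks that avoids $Q_j$ avoids all of $V(C)\setminus A_j$.
\end{obs}

\begin{proof}
Suppose that $P'_i$ meets $V(C)\setminus A_j$, and let $v$ be its first vertex in this set. Since $P'_i$ starts in $A_j$, it has a last vertex $u$ on $C$ before $v$, and $u\in A_j$. The subpath from $u$ to $v$ is an ear, and so $v\in Q_j$.\qed
\end{proof}

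We set $g=4000$, $h=\lceil4k/g\rceil$ and $\Lambda=2^{\lceil1.881k\rceil+\ell}$.

\begin{lemma}\label{lemma:table}
There is a deterministic algorithm, \alg{TableAlg}, that receives $(G,k)$, a template, and a partition of $V$ into possibly empty sets $V_1,\ldots,V_g$, and in time $O^*(2^{1.8821k+o(k)})$ returns a list of copies of all $m$ blocks. If the template is that of a narrow schedule, and each $V_r$ contains at most $h$ vertices of $A_m\cup Q_m$, then some copy in the list avoids $V(C)\setminus A_m$.
\end{lemma}

\begin{proof}
We write a copy as a sequence of vertices, path after path. A sequence is {\em valid} if it has at most $n_1+\ldots+n_m$ vertices, all distinct, and obeys the template as far as it goes. That is, when it is cut into pieces of sizes $n_1,n_2,\ldots$, the $j$-th piece is a path that starts at $s_j$ and, unless it is an unfinished last piece, ends at $t_j$.

A {\em label} is a list of triples $(p_r,q_r,F_r)$, $1\leq r\leq g$, such that
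\[p_r+q_r\leq h,\qquad F_r\in{\cal F}(p_r,q_r),\qquad\prod_{r=1}^{g}\binom{p_r+q_r}{p_r}\leq\Lambda.\]
A sequence {\em fits} the label if, for every $r$, exactly $p_r$ of its vertices lie in $V_r$, and all of these belong to $F_r$. The algorithm keeps a table with a {\em cell} for each pair of a label and an element of $V\cup\{\bot\}$. A cell holds at most one valid sequence, which fits the label and ends at the given vertex; the empty sequence is said to end at $\bot$. A filled cell is never changed. Algorithm~\ref{alg:table} gives the details.

\begin{algorithm}[!ht]
\caption{\alg{TableAlg}($G,k,\mbox{template},V_1,\ldots,V_g$)}\label{alg:table}
\begin{algorithmic}[1]
\STATE Construct ${\cal F}(p,q)$ for all $p,q$ with $p+q\leq h$.
\STATE Store the empty sequence in a cell whose label has $p_r=q_r=0$ for all $r$.
\WHILE{some filled cell is unmarked}
  \STATE Mark such a cell. Let $\lambda$ be its label and $\sigma$ its sequence.
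  \FORALL{valid $\sigma'$ obtained by appending at most one vertex to $\sigma$}
    \FORALL{labels $\lambda'$ that $\sigma'$ fits and that differ from $\lambda$ in at most one triple}
      \STATE If the cell of $\lambda'$ and the end of $\sigma'$ is empty, store $\sigma'$ in it.
    \ENDFOR
  \ENDFOR
\ENDWHILE
\STATE Return all stored sequences with $n_1+\ldots+n_m$ vertices.
\end{algorithmic}
\end{algorithm}

Since $g$ is a constant, the numbers $p_r,q_r$ can be chosen in polynomially many ways. By Lemma~\ref{lemma:sep}, there are $O^*(\Lambda\cdot2^{o(k)})$ cells, and processing one takes time $O^*(2^{h+o(k)})$. As $\ell\leq0.0001k$ and $h\leq0.001k+1$, the running time is as claimed.

Now, suppose that the template and the partition satisfy the hypothesis, and let $u_1,u_2,\ldots$ be the vertices of the blocks $P_1,\ldots,P_m$, in this order. Put $u_0=\bot$ and $X_i=\{u_1,\ldots,u_i\}$. For a set $R\subseteq V\setminus X_i$, we say that $(i,R)$ is {\em reached} if the final table has a filled cell with end $u_i$ whose label satisfies, for all $r$,
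\[p_r=|X_i\cap V_r|,\qquad q_r=|R\cap V_r|,\qquad F_r\cap R\cap V_r=\emptyset.\]
The sequence in such a cell avoids $R$. We say that $(i,R)$ is {\em affordable} if $X_i\cup R\subseteq A_m\cup Q_m$ and $\binom{i+|R|}{i}\leq\Lambda$. In that case, the numbers displayed above are allowed in a label, since $p_r+q_r\leq h$ and $\prod_r\binom{p_r+q_r}{p_r}\leq\binom{i+|R|}{i}$.

Let $(i,R)$ be reached by a cell that holds $\sigma$. We can make two kinds of steps.
\begin{itemize}
\item[(a)] Suppose that $R'\supseteq R$ differs from $R$ only inside one part $V_r$, that $\sigma$ avoids $R'$, and that $(i,R')$ is affordable. Then $(i,R')$ is reached. Indeed, some member of ${\cal F}(p_r,|R'\cap V_r|)$ contains the vertices of $\sigma$ in $V_r$ and avoids $R'\cap V_r$. Changing the $r$-th triple accordingly gives a label that is examined when the cell of $\sigma$ is processed. Afterwards the corresponding cell is filled, with $\sigma$ or with another sequence.
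\item[(b)] Suppose that $u_{i+1}\in R$, and that $(i+1,R\setminus\{u_{i+1}\})$ is affordable. Then this pair is reached. Indeed, $\sigma$ ends at $u_i$ and avoids $u_{i+1}$, so appending $u_{i+1}$ gives a valid sequence, which avoids $R\setminus\{u_{i+1}\}$. As in (a), only the triple of the part containing $u_{i+1}$ has to be changed.
\end{itemize}

We prove by induction on $j$ that $(|A_j|,Q_j)$ is reached. For $j=0$, with $A_0=Q_0=\emptyset$, this is ensured by the initialization. For $j\geq1$, let $R_j=V(P_j)\cup Q_j$, and note that
\[Q_{j-1}\subseteq R_j\subseteq V(C)\setminus A_{j-1}.\]
Starting from $(|A_{j-1}|,Q_{j-1})$, enlarge the set to $R_j$, one part $V_r$ at a time, by steps of kind (a). Before each of these steps, the current sequence is a copy of the first $j-1$ blocks that avoids $Q_{j-1}$. By Observation~\ref{obs:safe}, it avoids all of $R_j$, as required. Then append the vertices of $P_j$ by steps of kind (b), arriving at $(|A_j|,Q_j)$.

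It remains to check that each pair $(i,R)$ along the way is affordable. We have $X_i\cup R\subseteq A_j\cup Q_j\subseteq A_m\cup Q_m$. With $a=|A_j|$ and $q=|Q_j|$, we also have $i+|R|\leq a+q$ and $|R|\leq q+\ell$. The binomial theorem gives $\binom{x}{y}\leq2^x$ and $\binom{x}{y}\leq(3/2)^x2^y$. Since $\log_2(3/2)<0.585$ and the schedule is narrow,
\[\binom{i+|R|}{|R|}\leq\min\{2^{a+q},\ 2^{0.585(a+q)+q+\ell}\}\leq\Lambda.\]

Hence $(|A_m|,Q_m)$ is reached, and the list contains a copy of all the blocks that avoids $Q_m$. By Observation~\ref{obs:safe}, it avoids $V(C)\setminus A_m$.\qed
\end{proof}

\section{Solving {\sc LDC} in Time $O^*(3.69^k)$}

The main algorithm, \alg{CycleAlg}, tries every template and every way of cutting a fixed ordering of $V$ into $g$ intervals. It then attempts to turn each copy returned by \alg{TableAlg} into a solution. We say that a simple path from $u$ to $v\neq u$ can be {\em closed} if $G$ has a path from $v$ to $u$ that avoids its internal vertices. One BFS decides this. Algorithm~\ref{alg:cycle} lists the steps; we assume that $2\leq k\leq n$, as the other cases are trivial.

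\begin{algorithm}[!ht]
\caption{\alg{CycleAlg}($G=(V,E),k$)}\label{alg:cycle}
\begin{algorithmic}[1]
\IF{$k<10^4$}
  \STATE Accept if some simple path on $k$ vertices can be closed; otherwise reject.
\ENDIF
\STATE Fix an ordering of $V$.
\FORALL{templates, and partitions of $V$ into possibly empty intervals $V_1,\ldots,V_g$}
  \FORALL{copies $P'_1,\ldots,P'_m$ returned by \alg{TableAlg}}
    \STATE If some concatenation of $P'_1,\ldots,P'_m$ is a simple path on at least $k$ vertices that can be closed, accept.\label{step:close}
  \ENDFOR
\ENDFOR
\STATE Reject.
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\alg{CycleAlg} solves {\sc LDC} in deterministic time $O^*(3.69^k)$.
\end{theorem}

\begin{proof}
For $k<10^4$, the algorithm is correct and takes polynomial time, so let $k\geq10^4$. Since $m$ and $g$ are bounded by constants, there are polynomially many templates and partitions, and Step~\ref{step:close} takes polynomial time. By Lemma~\ref{lemma:table}, the total time is $O^*(2^{1.8821k+o(k)})$. This is within the claimed bound, because $2^{1.8821}<3.687$.

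The algorithm accepts only after closing a simple path on at least $k$ vertices, and so it never accepts a no-instance. Suppose that $(G,k)$ is a yes-instance, and let $C$ be a shortest solution. By Lemma~\ref{lemma:narrow}, $C$ has a narrow schedule $P_1,\ldots,P_m$. Narrowness implies that $|A_m\cup Q_m|\leq1.881k/0.585<4k\leq gh$. Thus, some partition of $V$ into $g$ intervals places at most $h$ vertices of $A_m\cup Q_m$ in each interval. In the iteration with this partition and the template of the schedule, Lemma~\ref{lemma:table} provides a copy $P'_1,\ldots,P'_m$ that avoids $V(C)\setminus A_m$.

In some order, the blocks $P_1,\ldots,P_m$ form a subpath $P$ of $C$ on at least $k$ vertices. Concatenate $P'_1,\ldots,P'_m$ in the same order. These paths are pairwise disjoint, and each has the endpoints and the size of the corresponding block. The result is therefore a simple path with the endpoints and the size of $P$. It avoids $V(C)\setminus V(P)$, so the remainder of $C$ closes it, and \alg{CycleAlg} accepts.\qed
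\end{proof}

\begin{thebibliography}{11}

\bibitem{zehavi}
M.~Zehavi, A randomized algorithm for long directed cycle, Inf. Process. Lett. 116 (2016) 419--422. arXiv:1510.08892.

\bibitem{gabow}
H.~N. Gabow, S.~Nie, Finding a long directed cycle, ACM Trans. Algorithms 4 (2008).

\bibitem{flps}
F.~V. Fomin, D.~Lokshtanov, F.~Panolan, S.~Saurabh, Efficient computation of representative families with applications in parameterized and exact algorithms, J. ACM 63 (2016). arXiv:1304.4626.

\bibitem{shachnai}
H.~Shachnai, M.~Zehavi, Representative families: a unified tradeoff-based approach, in: ESA, 2014, pp. 786--797.

\bibitem{williams}
R.~Williams, Finding paths of length $k$ in $O^*(2^k)$ time, Inf. Process. Lett. 109 (2009) 315--318.

\bibitem{stpath}
F.~V. Fomin, D.~Lokshtanov, F.~Panolan, S.~Saurabh, M.~Zehavi, Long directed $(s,t)$-path: FPT algorithm, Inf. Process. Lett. 140 (2018) 8--12.

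\bibitem{tsur}
D.~Tsur, Faster deterministic parameterized algorithm for $k$-Path, Theor. Comput. Sci. 790 (2019). arXiv:1808.04185.

\bibitem{nederlof}
J.~Nederlof, Weighted $k$-Path and other problems in almost $O^*(2^k)$ deterministic time via dynamic representative sets, 2025. arXiv:2512.08583.

\bibitem{afterETH}
Ajaykrishnan E~S, D.~Lokshtanov, S.~Saurabh, J.~Xue, After ETH: subexponential parameterized algorithms for undirected paths and cycles, 2026. arXiv:2612.13406.

\bibitem{koana}
T.~Koana, S.~Kumabe, On problems exactly as hard as FPT $=$ W[1], 2026. arXiv:2612.10657.

\bibitem{bshouty}
N.~H. Bshouty, A.~Gabizon, Almost optimal cover-free families, 2015. arXiv:1507.07368.

\end{thebibliography}

\end{document}
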